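# Short proofs of the two-sample-size theorems for LLM ensembling, and the complete minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Amini (2026) studied the learning of ensemble weights from $Q$ questions with $N$ generations each. They proved an excess-risk bound for buffered empirical risk minimization (ERM). For a scalar submodel, they characterized the minimax risk by a Hellinger modulus and evaluated it in three regions. We give short, self-contained proofs of these theorems at full strength. The proofs use no multiscale testing, minimax theorem, inverse approximation theorem or spectral theory. They also show that the buffer need not grow with $Q$, and they determine the scalar rate for all sample sizes and all margin exponents. This rate disproves a conjecture of Zhang and Amini.

## 1. Introduction

### 1.1 The two problems

**General ensembles.** A random question $q$ has between $2$ and $A$ candidate answers, of which $a^\star=a^\star(q)$ is correct. Model $i\le K$ answers according to $p_i(\cdot\mid q)$. For $w$ in the probability simplex, put $p_w=\sum_iw_ip_i$ and
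$$
M_q(w)=p_w(a^\star\mid q)-\max_{a\ne a^\star}p_w(a\mid q),\qquad R(w)=\mathbb P\{M_q(w)\le0\}.
$$
Let $w^\star$ minimize $R$.

We observe $Q$ iid labelled questions, each with $N$ answers from every model. The answers are independent given the questions. Replacing each $p_i$ by its empirical frequencies gives $\hat p_w$ and $\hat M_q(w)$. *Buffered ERM* with buffer $\varepsilon$ returns any $\hat w$ minimizing the number of training questions with $\hat M_q(w)\le\varepsilon$.

**The scalar model.** Fix $\beta>0$ and $L\ge1$. Let $\mathcal G$ be the set of laws $G$ on $[-1,1]$ with $G([-t,t])\le Lt^\beta$ for $0<t\le1$. Draw hidden $Z_1,\dots,Z_Q$ iid from $G\in\mathcal G$, and observe $S_j\sim\operatorname{Bin}(n,(1+Z_j)/2)$. Thus the $S_j$ are iid with law
$$
p_G(k)=\int b_k\,dG,\qquad b_k(z)=\binom nk\Big(\frac{1+z}2\Big)^k\Big(\frac{1-z}2\Big)^{n-k}.
$$
With $n=2N$, this describes two models that answer a binary question correctly with probabilities $(1\pm Z)/2$.

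The target is $\theta(G)=\int\operatorname{sgn}z\,dG(z)$. Allowing randomized rules, define
$$
\mathcal R^{\rm abs}=\inf_{\hat\theta}\sup_{G\in\mathcal G}\mathbb E_G|\hat\theta-\theta(G)|,\qquad
\mathcal R^{\rm dec}=\inf_{\hat\sigma\in\{\pm1\}}\sup_{G\in\mathcal G}|\theta(G)|\,\mathbb P_G\{\hat\sigma\theta(G)<0\}.
$$
With $h^2(p,p')=\sum_k(\sqrt{p_k}-\sqrt{p'_k})^2$, the Hellinger modulus is
$$
\omega_n(u)=\sup\{|\theta(G)-\theta(H)|:\ G,H\in\mathcal G,\ h(p_G,p_H)\le u\}.
$$
Constants in $\lesssim$ and $\asymp$ depend only on $\beta$ and $L$, and on $\eta$ where it appears.

### 1.2 Previous results

The main results of Zhang and Amini [ZA] are as follows.

**(A)** [ZA, Theorem 2.2]. Suppose $\mathbb P\{0<M_q(w^\star)\le t\}\le C_mt^\beta$ for $0<t\le t_0$. Use the buffer $\varepsilon_N=\sqrt{2\log(8KAQ/\delta)/N}$, and assume $2\varepsilon_N\le t_0$. Then, for a universal $C_0$, with probability at least $1-\delta$,
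$$
R(\hat w)-R(w^\star)\le2C_0\sqrt{\frac{(K-1)\log(eAQ)+\log(8/\delta)}Q}+C_m(2\varepsilon_N)^\beta .
$$

**(B)** [ZA, Theorem 4.1]. For all $Q$ and $n$, both $\mathcal R^{\rm dec}$ and $\mathcal R^{\rm abs}$ are within universal constant factors of $\omega_n(Q^{-1/2})$.

**(C)** [ZA, Theorems 4.2 and 6.3, Corollaries 5.2 and 5.8]. One has $\omega_n(0)\asymp n^{-\beta}$, and
$$
\mathcal R^{\rm dec}\asymp\begin{cases}Q^{-1/2},&Q\lesssim n^\beta,\\ (n\log Q)^{-\beta/2},&n^{\beta+1+\eta}\le Q\le e^{c_\eta n},\quad \eta>0,\ \beta\le1,\ n\text{ large},\\ n^{-\beta},&Q\gtrsim4^nn^{2\beta+1/2}.\end{cases}
$$

Characterizations like (B) go back to Donoho and Liu [DL] and to Juditsky and Nemirovski [JN]. The shortest earlier route that I know to its upper bound is the general convex-duality theorem of Polyanskiy and Wu [PW, Theorem 1].

I know of no earlier proofs of (A) or (C) other than those in [ZA]. Analogous regimes are known for Wasserstein estimation of $G$ [TKV, VKVK] and for smooth mixing densities [LK]. Like [ZA], the last paper uses the Bernstein–Durrmeyer spectrum.

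### 1.3 Results

**Theorem 1.** For every buffer $\varepsilon>0$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$
R(\hat w)-R(w^\star)\le\sqrt{\frac{8[(K-1)\log(2AQ)+\log(3/\delta)]}Q}+\mathbb P\{0<M_q(w^\star)\le2\varepsilon\}+Ae^{-N\varepsilon^2/2}.
$$

At $\varepsilon=\varepsilon_N$ the last term is $\delta/(8KQ)$, so (A) follows with $C_0=3/2$. One may instead take $\varepsilon^2=(\beta\log N+2\log A)/N$. The last term is then $N^{-\beta/2}$ and the buffer does not depend on $Q$. Unlike (A), the resulting bound tends to zero even when $Q$ is exponential in $N$.

**Theorem 2.** For all $Q,n\ge1$,
$$
\tfrac1{32}\,\omega_n(Q^{-1/2})\le\mathcal R^{\rm dec}\le\mathcal R^{\rm abs}\le\omega_n(Q^{-1/2}).
$$

**Theorem 3.** For all $\beta>0$, $L\ge1$ and $Q,n\ge1$,
$$
\mathcal R^{\rm dec}\asymp\mathcal R^{\rm abs}\asymp Q^{-1/2}+\big(n\min\{n,\log 3Q\}\big)^{-\beta/2},
\qquad \omega_n(0)\asymp n^{-\beta}.
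$$

Theorem 2 is (B), and Theorem 3 contains (C). The new statements are the arbitrary buffer in Theorem 1 and the cases of Theorem 3 outside (C). The main contribution is the simpler proofs:

| Step | In [ZA] | Here |
|---|---|---|
| Generation noise in (A) | An accuracy event uniform over questions and weights, then uniform convergence at two clean thresholds | A comparison of expectations at fixed $w$, which leaves ordinary ERM |
| Upper bound in (B) | Modulus scaling, robust tests, sample splitting and multiscale search | One first-order condition |
| Lower bounds in (C) | Kopotun's weighted inverse theorem, $L_1$ duality and Legendre spectral tails | One derivative estimate |
| Upper bounds in (C) | Two estimators and the Durrmeyer singular value decomposition | One explicit polynomial in block majorities |

Compared with [PW], the proof of Theorem 2 uses reflection symmetry in place of a minimax theorem. It produces a bounded score, and that boundedness makes the lower bound in Theorem 3 short. Two classical steps are retained and proved in full: the double-sample argument in Theorem 1 and the two-point argument in Theorem 2.

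### 1.4 Tools

Besides Cauchy's derivative estimate and basic facts about weak convergence, Theorems 1–3 use two textbook results.

* **Hoeffding's inequality.** The average of $m$ independent variables, each confined to an interval of length $c$, deviates from its mean by at least $u$ in a given direction with probability at most $e^{-2mu^2/c^2}$.
* **The three-lines theorem.** If $f\not\equiv0$ is entire and bounded on a closed horizontal strip, then $\log\sup_x|f(x+iy)|$ is convex in $y$ on that strip.

## 2. Buffered ERM: proof of Theorem 1

Regard a question together with its $KN$ answers as a single example. The examples are iid, and buffered ERM is ordinary ERM for the loss $\ell_w=\mathbf 1\{\hat M_q(w)\le\varepsilon\}$. Put $J(w)=\mathbb E\ell_w$ and $\gamma=e^{-N\varepsilon^2/2}$.

**Comparing $J$ with $R$.** For fixed $q,w,a$, the gap $\hat p_w(a^\star\mid q)-\hat p_w(a\mid q)$ is an average of $N$ independent variables in $[-1,1]$, one for each round of $K$ answers. If $M_q(w)\le0$, Hoeffding's inequality for one most likely wrong answer gives $\mathbb P(\ell_w=0\mid q)\le\gamma$. If $M_q(w)>2\varepsilon$, applying it to each wrong answer gives $\mathbb P(\ell_w=1\mid q)\le(A-1)\gamma$. Hence
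$$
R(w)-\gamma\le J(w)\le R(w)+\mathbb P\{0<M_q(w)\le2\varepsilon\}+(A-1)\gamma. \tag{1}
$$
This compares deterministic functions of $w$, so it holds at $\hat w$ as well as at $w^\star$.

It remains to show that $J(\hat w)-J(w^\star)\le2u$ with probability at least $1-\delta$, where
$$
u=\sqrt{2\log(3V/\delta)/Q},\qquad V=(2AQ)^{K-1}.
$$

**Counting.** Any $H$ affine functions $g_1,\dots,g_H$ on $\mathbb R^p$ produce at most $(H+1)^p$ patterns $(\mathbf 1\{g_j>0\})_{j\le H}$. This is clear if $H=0$ or $p=0$. Otherwise, each pattern of the first $H-1$ functions occupies a convex set. The function $g_H$ can split that set only if $\{g_H=0\}$ is a hyperplane meeting it. By induction there are at most $H^p+H^{p-1}\le(H+1)^p$ patterns. (This is Schläfli's recursion.)

On $2Q$ examples, the losses are determined by the pattern of at most $2Q(A-1)$ functions $\hat p_w(a^\star\mid q)-\hat p_w(a\mid q)-\varepsilon$, in dimension $K-1$. So there are at most $V$ loss vectors.

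**The double sample** [VC]. Let $\hat J$ be the training loss, and let $\hat J'$ be the loss on an independent copy of the sample. Since $\hat J(\hat w)\le\hat J(w^\star)$,
$$
J(\hat w)-J(w^\star)\le[J-\hat J'](\hat w)+\max_w[\hat J'-\hat J](w)+[\hat J-J](w^\star).
$$
By Hoeffding's inequality, the first and last terms each exceed $u/2$ with probability at most $e^{-Qu^2/2}$.

For the middle term, swap each example with its copy by an independent fair coin. This preserves the joint law. Given the examples, each loss vector contributes an average of $Q$ independent centred variables in $[-1,1]$. So the maximum exceeds $u$ with probability at most $Ve^{-Qu^2/2}$.

The total failure probability is at most $3Ve^{-Qu^2/2}=\delta$. ∎

## 3. The modulus: proof of Theorem 2

Write $\omega=\omega_n(Q^{-1/2})$, and let $\bar G$ be the reflection of $G$ about $0$. The class $\mathcal G$ is convex and closed under reflection, with $\theta(\bar G)=-\theta(G)$ and $p_{\bar G}(k)=p_G(n-k)$.

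The margin condition is equivalent to $G((-t,t))\le Lt^\beta$ for all $t>0$, and it forbids an atom at $0$. By the portmanteau theorem, $\mathcal G$ is weakly closed, hence compact, and $\theta(G)$ and $p_G$ are continuous on it.

For $G=\frac{1+\alpha}2\delta_1+\frac{1-\alpha}2\delta_{-1}$ we have $h^2(p_G,p_{\bar G})=2-2\sqrt{1-\alpha^2}\le2\alpha^2$. Taking $\alpha=Q^{-1/2}/2$ gives
$$
\omega\ge Q^{-1/2}. \tag{2}
$$

**Lemma 4.** There is a function $s:\{0,\dots,n\}\to[-1,1]$ with $s(n-k)=-s(k)$ such that, for every $G\in\mathcal G$,
$$
\big|\theta(G)-Q\omega\,\mathbb E_Gs(S)\big|\le\frac\omega2\big(1-Q\,\mathbb E_Gs(S)^2\big). \tag{3}
$$

*Proof.* Put $\tau=1/(2Q(n+1))$, and measure the asymmetry of a law $p$ by
$$
D(p)=\sum_{k=0}^n\frac{(p_k-p_{n-k})^2}{p_k+p_{n-k}+\tau}.
$$
The only role of $\tau$ is to make $D$ differentiable when coordinates vanish. For $x,y\ge0$, not both zero,
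$$
(\sqrt x-\sqrt y)^2\le\frac{(x-y)^2}{x+y}\le\frac{(x-y)^2}{x+y+\tau}+\tau.
$$
Hence $h^2(p_G,p_{\bar G})\le D(p_G)+1/(2Q)$. In particular, $D(p_G)\le1/(2Q)$ implies $2\theta(G)\le\omega$.

For $0<t\le1$, replacing $G$ by $\frac{1+t}2G+\frac{1-t}2\bar G$ multiplies $\theta$ by $t$ and $D$ by $t^2$. So every $G\in\mathcal G$ satisfies
$$
2\theta(G)\le\omega\max\big\{1,\sqrt{2QD(p_G)}\big\}\le\omega\big(1+QD(p_G)/2\big).
$$
Equivalently, $\theta(G)-\lambda D(p_G)\le\omega/2$, where $\lambda=Q\omega/4$.

Let $G^*$ maximize $\theta(G)-\lambda D(p_G)$ over $\mathcal G$. Put $p=p_{G^*}$ and
$$
s(k)=\frac{p_k-p_{n-k}}{p_k+p_{n-k}+\tau}.
$$
Differentiation gives $\partial_kD(p)=4s(k)-2s(k)^2$. Pairing $k$ with $n-k$,
$$
\langle\nabla D(p),p\rangle=2D(p)-\sum_k(p_k+p_{n-k})s(k)^2\ge D(p).
$$
The derivative of the objective along the segment from $G^*$ to any $G\in\mathcal G$ is nonpositive. Therefore
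$$
\theta(G)-\lambda\,\mathbb E_G[4s(S)-2s(S)^2]\le\theta(G^*)-\lambda\langle\nabla D(p),p\rangle\le\theta(G^*)-\lambda D(p)\le\omega/2 .
$$
This is one side of (3). Applying it to $\bar G$ gives the other. ∎

**Upper bound.** Take $\hat\theta=\omega\sum_js(S_j)$, and put $v=Q\,\mathbb E_Gs(S)^2$. By (3), $v\le1$ and the absolute bias is at most $\omega(1-v)/2$. The variance is at most $\omega^2v$. Thus
$$
\mathbb E_G(\hat\theta-\theta(G))^2\le\omega^2(1+v)^2/4\le\omega^2,
$$
and $\mathcal R^{\rm abs}\le\omega$. Deciding by the sign of an estimator gives $\mathcal R^{\rm dec}\le\mathcal R^{\rm abs}$.

**Lower bound.** This is Le Cam's argument, symmetrized as in [ZA]. Let $G,H\in\mathcal G$ satisfy $h^2(p_G,p_H)\le1/Q$, and put
$$
G_+=\tfrac12(G+\bar H),\qquad G_-=\tfrac12(H+\bar G).
$$
Their targets are $\pm(\theta(G)-\theta(H))/2$.

The affinity $\sum_k\sqrt{p_kp'_k}=1-h^2(p,p')/2$ is jointly concave and multiplies over products. So the laws $P_\pm$ of the whole sample have affinity at least $(1-\frac1{2Q})^Q\ge\frac12$. By Cauchy–Schwarz,
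$$
\tfrac14\le\sum\min(P_+,P_-)\cdot\sum\max(P_+,P_-)\le2\sum\min(P_+,P_-).
$$
Every rule therefore errs with probability at least $1/16$ under one of $G_\pm$. Its regret there is at least $|\theta(G)-\theta(H)|/32$. Taking the supremum over $G,H$ finishes the proof. ∎

## 4. The lower bound in Theorem 3

By Theorem 2 and (2), it suffices to prove
$$
\omega\ge\Big(13\min\big\{n,\sqrt{2n\log3Q}\big\}\Big)^{-\beta}. \tag{4}
$$
We may assume $\omega<1$. Put $t=\omega^{1/\beta}$. With $s$ from Lemma 4, define
$$
P(z)=Q\omega\sum_ks(k)b_k(z),\qquad M=\max_{[-1,1]}|P|.
$$
The polynomial $P$ is odd. We show that it changes by at least $M/3$ on $[0,t]$, and then bound its slope.

**The change on $[0,t]$.** For $0<z\le1$, the law $z^\beta\delta_z+\frac{1-z^\beta}2(\delta_1+\delta_{-1})$ belongs to $\mathcal G$. For this law, (3) gives $z^\beta|1-P(z)|\le\omega/2$. Hence $\frac12\le P\le\frac32$ on $[t,1]$, and in particular $M\ge\frac12$.

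It follows that
$$
|P(z_0)-P(0)|=|P(z_0)|\ge M/3\quad\text{for some }z_0\in[0,t]. \tag{5}
$$
Indeed, if $M>\frac32$ then the maximum of $|P|$ is attained in $[0,t]$. Otherwise take $z_0=t$.

**The slope.** For real $x,y$ we have $|1\pm\sin(x+iy)|=\cosh y\pm\sin x$. By the binomial theorem,
$$
\sum_k\big|b_k(\sin(x+iy))\big|=\cosh^ny. \tag{6}
$$
So $f(\zeta)=P(\sin\zeta)$ satisfies
$$
|f(x)|\le M,\qquad|f(x+iy)|\le Q\cosh^ny\le3QM\cosh^ny .
$$
Fix $y_0>0$, and define $d$ by $e^{dy_0}=3Q\cosh^ny_0$. The three-lines theorem gives $|f(x+iy)|\le Me^{d|y|}$ for $|y|\le y_0$. Since $1/d<y_0$, Cauchy's estimate on circles of radius $1/d$ gives $|f'|\le edM$ on the real line.

Combining this with (5),
$$
M/3\le edM\arcsin t\le edM\,\pi t/2,\qquad\text{so}\qquad t\ge\frac1{13d}.
$$
As $y_0\to\infty$, we have $d\to n$. At $y_0=\sqrt{2\log(3Q)/n}$, the inequality $\cosh y\le e^{y^2/2}$ gives $d\le\sqrt{2n\log3Q}$. This proves (4).

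Finally, let $Q\to\infty$ and take a convergent subsequence of pairs $(G,H)$ attaining $\omega_n(Q^{-1/2})$. The limit pair has $p_G=p_H$, so $\omega_n(0)\ge(13n)^{-\beta}$. ∎

Complex-analytic analysis of linear estimators is familiar from population recovery [MS, PSW]. Derivative bounds for polynomials with bounded coefficients are used in [STT].

## 5. The upper bound in Theorem 3

We split each question's trials into blocks, take the majority in each block, and apply a low-degree polynomial to these majorities. The polynomial is an algebraic version of the Jackson construction in [ZA]. Lee and Valiant [LV] use majorities to simulate better coins in a related hard-margin problem.

Let $r$ be the least odd integer with $r\ge2\beta$. For $G\in\mathcal G$ and $c>0$,
$$
\int\min\{1,(c|z|)^{-r}\}\,dG=\int_0^1G\{|z|<v^{-1/r}/c\}\,dv\le Lc^{-\beta}\int_0^1v^{-1/2}\,dv=2Lc^{-\beta}. \tag{7}
$$
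If $n\le r$, the zero estimator already achieves the claimed rate. Assume $n\ge r+1$.

**The polynomial.** Let $\nu$ be a positive odd integer with $m:=(r+1)\nu\le n$. The Chebyshev polynomial $T_\nu$ is odd, and $|T_\nu(y)|=|\sin(\nu\arcsin y)|$ on $[-1,1]$. Define
$$
F(x)=\frac1I\int_0^x\Big(\frac{T_\nu(y)}y\Big)^{r+1}dy=\sum_{j=1}^mc_jx^j,
$$
with $I$ chosen so that $F(1)=1$. Then $F$ is odd and increasing.

For $0<y\le1/\nu$ we have $\nu y\le\nu\arcsin y\le\pi/2$, so $|T_\nu(y)|\ge2\nu y/\pi$. Thus $I\gtrsim\nu^r$. Using $|T_\nu|\le1$ on $[x,1]$ gives
$$
0\le1-F(x)\lesssim\nu^{-r}(x^{-r}-1),\qquad0<x\le1. \tag{8}
$$
By the recurrence $T_{j+1}=2xT_j-T_{j-1}$, the absolute coefficients of $T_\nu$ sum to at most $3^\nu$. Hence $\sum_j|c_j|\lesssim3^m$.

**One block.** Let $B$ be the largest odd integer at most $n/m$, so that $B\asymp n/m$. Let $g(z)$ be the expected majority of $B$ independent signs with mean $z$. Then $g$ is odd and $g(1)=1$. Differentiating the binomial tail shows that $g'(z)$ is a positive multiple of $(1-z^2)^{(B-1)/2}$, so $g$ is concave on $[0,1]$. We claim that
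$$
1-g(z)\le g(z)^{-r}-1\lesssim(z\sqrt B)^{-r},\qquad0<z\le1. \tag{9}
$$
The first inequality holds because $0<g(z)\le1$. For the second, put $u=z\sqrt B$. Hoeffding's inequality gives $1-g(z)\le2e^{-u^2/2}$.

* If $u\ge2$, then $g(z)\ge\frac12$, so $g(z)^{-r}-1\lesssim1-g(z)\lesssim u^{-r}$.
* If $u<2$, then concavity and $g(\min\{1,2/\sqrt B\})\ge\frac12$ give $g(z)\ge u/4$.

This proves (9).

**The estimator.** Given a count $S$, arrange $S$ plus signs and $n-S$ minus signs in uniformly random order. Conditionally on $Z$, these are $n$ independent signs with mean $Z$. Let $Y_1,\dots,Y_m$ be the majorities of $m$ disjoint blocks of size $B$, and put
$$
W=\sum_{j=1}^mc_jY_1Y_2\cdots Y_j.
$$
Let $\hat\theta$ be the average of $W$ over the $Q$ questions. Replacing $W$ by $\mathbb E[W\mid S]$ would remove the randomization without increasing the risk.

Put $\rho=(nm)^{-\beta/2}$. Since $\mathbb E[W\mid Z]=F(g(Z))$ and $\nu\sqrt B\asymp\sqrt{nm}$, inequalities (7)–(9) give
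$$
|\mathbb EW-\theta(G)|\lesssim\int\min\{1,(\nu\sqrt B\,|z|)^{-r}\}\,dG\lesssim\rho .
$$

If all the blocks agree, then $W=F(\pm1)=\pm1$. Given $Z$, they disagree with probability at most $m(1-g(|Z|))$. In every case $|W|\lesssim3^m$. By (7) and (9),
$$
\mathbb EW^2\lesssim1+9^m\,mB^{-\beta/2}\lesssim1+9^mm^{1+\beta}\rho\lesssim1+10^m\rho .
$$

Now take $\nu$ to be the largest odd integer for which $m\le\min\{n,\ r+1+\frac12\log_{10}Q\}$. Then $m\asymp\min\{n,\log3Q\}$ and $10^m\lesssim\sqrt Q$. Therefore
$$
\mathbb E(\hat\theta-\theta(G))^2\lesssim\rho^2+\frac1Q+\frac\rho{\sqrt Q}\le(\rho+Q^{-1/2})^2 .
$$
This is the required bound on $\mathcal R^{\rm abs}$. Finally, $\omega_n(0)\le\omega\le32\,\mathcal R^{\rm abs}$, and letting $Q\to\infty$ gives $\omega_n(0)\lesssim n^{-\beta}$. ∎

## 6. Supplements

Theorems 1–3 are now proved, and they do not depend on this section.

### 6.1 The spectral conjecture is false

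Conjecture 6.4 of [ZA] states that $\mathcal R^{\rm dec}\asymp\Psi$, where
$$
\Psi=\min_{1\le d\le n}\Big\{d^{-\beta}+\frac{\kappa_{d,n}}{\sqrt Q}\Big\},\qquad\kappa_{d,n}^2=\prod_{j=0}^{d-1}\frac{n+j+2}{n-j}.
$$
It fails for every $\beta$ and $L$.

Take $Q=\lceil(n\log n)^\beta\rceil$ and let $n\to\infty$. Theorem 3 gives $\mathcal R^{\rm dec}\asymp Q^{-1/2}$. If $\Psi\lesssim Q^{-1/2}$, then the minimizing $d$ satisfies both $d\gtrsim\sqrt{n\log n}$ and $\kappa_{d,n}\lesssim1$. These are incompatible, because
$$
\log\kappa_{d,n}^2\ge\sum_{j=0}^{d-1}\frac{2j+2}{n+j+2}\ge\frac{d^2}{3n}.
$$
The conjectured formula misses the fact that the margin condition reduces the variance as well as the bias.

### 6.2 Observing the questions does not help

Suppose the learner also sees iid uniform $q_j\in[0,1]$, and $Z_j=Z(q_j)$ for an unknown measurable function $Z$ whose law lies in $\mathcal G$. Let $\mathcal R^{\rm obs}$ be the resulting minimax regret. By discretization and a permutation coupling, [ZA, Corollary 4.5] shows that it is within universal constants of $\mathcal R^{\rm dec}$. In fact the two are equal.

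**Proposition 5.** $\mathcal R^{\rm obs}=\mathcal R^{\rm dec}$.

*Proof.* Ignoring the questions gives $\mathcal R^{\rm obs}\le\mathcal R^{\rm dec}$.

For the converse we use Weyl's equidistribution theorem. It says that for almost every $x\in[0,1]^Q$ and every Riemann integrable $\phi$, the averages $T^{-1}\sum_{l=1}^T\phi(lx\bmod1)$ converge to $\int\phi$.

Given $G\in\mathcal G$, let $\Gamma$ be its quantile function. Each map $Z^{(l)}(q)=\Gamma(lq\bmod1)$ has law $G$. Since $\Gamma$ is monotone, Weyl's theorem applies and gives
$$
\frac1T\sum_{l=1}^T\prod_{j=1}^Qb_{k_j}\big(Z^{(l)}(q_j)\big)\longrightarrow\prod_{j=1}^Qp_G(k_j)
$$
for almost every $(q_j)$ and every $(k_j)$.

By dominated convergence, the average regret of any rule over $Z^{(1)},\dots,Z^{(T)}$ tends to its regret at $G$ when the questions are independent of the counts. A count-only learner can generate such questions itself, without knowing $G$. Hence $\mathcal R^{\rm dec}\le\mathcal R^{\rm obs}$. ∎

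As in [ZA, Corollary 4.6], adding $K-2$ models that guess uniformly gives $M_q(w)=(w_1-w_2)Z(q)$ and no further information. So the lower bound of Theorem 3, with $n=2N$, also holds for general ensembles with $K\ge2$.

### 6.3 The estimator of degree $\sqrt{n\log Q}$

Theorem 6.3 of [ZA] adds that the middle rate is attained by unbiased estimation of a polynomial of degree of order $\sqrt{n\log Q}$. For completeness, we derive this from (6).

Write the polynomial $F$ of Section 5, of degree at most $m\le n$, as $\sum_ka_kb_k$. We claim that
$$
|a_k|\le4\sqrt n\,e^{m^2/n}.
$$
Bounds of this type appear in [VKVK, ZA].

Fix $k$, and put $p=k/n$, $u=pe^{i\varphi}$ and $v=1-p$. For $u+v\ne0$, write $(u-v)/(u+v)=\sin(x+iy)$. Then (6) gives $|u+v|=1/\cosh y$. Since $e^{\pm im\zeta}F(\sin\zeta)$ is a polynomial in $e^{\pm i\zeta}$, the maximum principle gives $|F(\sin(x+iy))|\le e^{m|y|}$. Hence
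$$
\Big|\sum_ja_j\binom nju^jv^{n-j}\Big|=|u+v|^n\,\Big|F\Big(\frac{u-v}{u+v}\Big)\Big|\le\frac{e^{m|y|}}{\cosh^ny}\le e^{m^2/n}.
$$
The last step uses $\cosh y\ge\frac{1+\alpha}2e^{y-\alpha}+\frac{1-\alpha}2e^{\alpha-y}\ge e^{\alpha(y-\alpha)}$ with $\alpha=m/n$.

Taking the $k$th Fourier coefficient in $\varphi$ gives $|a_k|\binom nkp^k(1-p)^{n-k}\le e^{m^2/n}$. The value $k$ is the mode of $\operatorname{Bin}(n,p)$, so by Chebyshev's inequality it has probability at least $1/(4\sqrt n)$. This proves the claim.

By (7) and (8), the estimator $Q^{-1}\sum_ja_{S_j}$ therefore has risk
$$
\lesssim m^{-\beta}+\sqrt{n/Q}\;e^{m^2/n}.
$$
For large $n$ and $n^{\beta+1+\eta}\le Q\le e^n$, take $m\asymp\sqrt{n\log Q}$ with a sufficiently small constant. The risk is then $\lesssim(n\log Q)^{-\beta/2}$.

## References

* [DL] D. L. Donoho and R. C. Liu. Geometrizing rates of convergence, II. *Ann. Statist.* 19 (1991).
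* [JN] A. Juditsky and A. Nemirovski. Nonparametric estimation by convex programming. *Ann. Statist.* 37 (2009).
* [LK] J. Lee and E. H. Kennedy. Minimax rates for learning smooth populations of parameters. arXiv:2610.04135.
* [LV] J. C. H. Lee and P. Valiant. Uncertainty about uncertainty: optimal adaptive algorithms for estimating mixtures of unknown coins. arXiv:1904.09228.
* [MS] A. Moitra and M. Saks. A polynomial time algorithm for lossy population recovery. arXiv:1302.1515.
* [PSW] Y. Polyanskiy, A. T. Suresh and Y. Wu. Sample complexity of population recovery. COLT 2017; arXiv:1702.05574.
* [PW] Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
* [STT] R. A. Servedio, L.-Y. Tan and J. Thaler. Attribute-efficient learning and weight-degree tradeoffs for polynomial threshold functions. COLT 2012.
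* [TKV] K. Tian, W. Kong and G. Valiant. Learning populations of parameters. NeurIPS 2017.
* [VC] V. N. Vapnik and A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* 16 (1971).
* [VKVK] R. K. Vinayak, W. Kong, G. Valiant and S. Kakade. Maximum likelihood estimation for learning populations of parameters. ICML 2019.
* [ZA] Z. Zhang and A. A. Amini. Two sample sizes in test-time LLM ensembling: buffered ERM and minimax theory. arXiv:2610.21363.
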